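\documentclass[12pt]{amsart}
\usepackage{times,amsfonts,amsmath,amssymb,amsthm,mathrsfs}

\newcommand\Prob{{\mathbb P}}
\newcommand\ee{{\mathbb E}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\F{{\mathbb F}}
\newcommand\Conf{{\mathrm{Conf}}}
\newcommand\sep{{\mathrm{sep}}}
\newcommand\HH{{\mathscr H}}
\newcommand\MM{{\mathscr M}}
\newcommand\ZZ{{\mathscr Z}}
\newcommand\YY{{\mathscr Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Quasi-Symmetries of Stationary Determinantal Processes]{Quasi-Symmetries of Stationary Determinantal Point Processes on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a subset of the $d$-dimensional torus that has no periods and is such that both $S$ and its complement have interior points. We prove that the stationary determinantal point process on $\Z^d$ with symbol $\chi_S$, that is, the lattice Fermi gas with Fermi sea $S$, is quasi-invariant and ergodic under finite permutations of the lattice (Theorem \ref{main}). No integrability of the kernel is assumed, and the dimension is arbitrary. The Radon--Nikodym derivatives are the principal minors of a single random matrix. The configuration outside a finite set imposes no constraint on the configuration inside, except possibly on the number of particles (Theorem \ref{dichotomy}). The proof rests on a multidimensional gap theorem of Fabry--P\'olya type (Theorem \ref{gap}).
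\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline of the main results}
Olshanski \cite{Ol11} discovered that finite permutations of the phase space preserve the measure class of the Gamma kernel process, and asked which other determinantal processes have this property. Bufetov \cite{Buf} proved it for projections with integrable kernels on the line and on its discrete subsets, and interpreted it as the Gibbs property of these processes. His proof uses the possibility of dividing a function in the range of the projection by a linear factor. Holomorphic structure plays a similar part in the results of Ghosh and Peres \cite{GP}, Osada and Shirai \cite{OS}, Bufetov and Qiu \cite{BQ}, and Bufetov, Fan and Qiu \cite{BFQ}. For strict contractions, which behave differently, see \cite{ST,GY,CD}. Quasi-invariance is also the hypothesis under which Olshanski \cite{Ol20} attaches a state on the gauge-invariant CAR algebra to a discrete point process.

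The basic examples of discrete determinantal processes are the stationary ones on $\Z^d$, studied by Shirai and Takahashi \cite{ST} and by Lyons and Steif \cite{LS}. A translation-invariant projection is given by a subset $S$ of the torus. Its kernel is integrable in the sense of \cite{Buf} only if $d=1$ and $S$ is an arc, which is the case of the discrete sine-process. As far as we know, quasi-invariance has remained open already for two arcs in general position and for a disc in the two-dimensional torus.

Theorem \ref{main} establishes quasi-invariance in every dimension, for every set $S$ without periods such that $S$ and its complement have interior points. The difficulty is specific to discrete phase spaces. The amplitude for moving a particle from $x$ to $y$ is the value at $y$ of a random function with spectrum in the closure of $S$. Such a function can very well vanish at most lattice points, and we must show that almost surely it vanishes at no empty site.

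\subsection{Translation-invariant projections}
Let $\T^d=(\R/2\pi\Z)^d$, with Haar probability measure $d\xi$. For a function $g$ on $\Z^d$ write
$$
\widehat g(\xi)=\sum_{x}g(x)e^{ix\cdot\xi};
$$
if $g$ has polynomial growth, then $\widehat g$ is a distribution. The symbol $|x|$ stands for the maximum norm, $\|x\|$ for the Euclidean norm, and $Q_R=\{x\in\Z^d:|x|\le R\}$.

Given a Borel set $S\subset\T^d$, let $\Pi$ be the orthogonal projection onto the space of those $g\in\ell^2(\Z^d)$ for which $\widehat g$ vanishes outside $S$:
$$
\Pi(x,y)=\int_S e^{-i(x-y)\cdot\xi}\,d\xi .
$$
Let $\Conf(\Z^d)$ be the space of all subsets $X\subset\Z^d$, and let $\Prob=\Prob_\Pi$ be the determinantal measure on it, so that $\Prob(B\subset X)=\det(\Pi(x,y))_{x,y\in B}$ for finite $B$. Points of $X$ are called \emph{particles}, the other sites \emph{holes}.

\begin{assumption}\label{ass-gap}
Each of the sets $S$ and $\T^d\setminus S$ contains a nonempty open set.
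\end{assumption}

For example, Assumption \ref{ass-gap} holds for the Fermi sea $S=\{\mathcal E<\mu\}$ of any continuous dispersion relation $\mathcal E$, at any level $\min\mathcal E<\mu<\max\mathcal E$. No regularity of the boundary of $S$ is required.

\begin{assumption}\label{ass-irr}
The set $\{z:\Pi(z,0)\ne0\}$ generates $\Z^d$. Equivalently, no nonzero translation of $\T^d$ preserves $S$ up to a null set.
\end{assumption}

{\bf Remark.} If this set generates a proper subgroup, then $\Prob$ is a product of independent processes on the cosets, and our results apply to each factor. Assumption \ref{ass-irr} cannot be omitted. Two independent sine-processes on the even and on the odd integers are each number rigid \cite{Gh}, so the transposition of an even and an odd site does not preserve the measure class.

\subsection{The main result}
Let $\Pi_n$ be the restriction of the matrix $\Pi$ to $Q_n$. For a configuration $X$, introduce the matrices
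\begin{equation}\label{def-D}
D_n(X)=\chi_X\Pi_n+(1-\chi_X)(1-\Pi_n),\qquad A_n(X)=D_n(X)^{-1}-1,
\end{equation}
indexed by $Q_n$. We shall see that $D_n(X)$ is always invertible. For a finite set $T$, let $\tau_TX=X\triangle T$, and let the subscript $T$ denote the principal submatrix indexed by $T$. The determinant of the empty matrix is $1$. For a bijection $\sigma$, we write $\Prob\circ\sigma(\ZZ)=\Prob(\sigma\ZZ)$.

\begin{proposition}\label{limit}
Under Assumption \ref{ass-gap}, the entrywise limit $A(X)=\lim_n A_n(X)$ exists $\Prob$-almost surely. For every finite $T$, the function $\det A_T$ is the density of the absolutely continuous part of $\Prob\circ\tau_T$ with respect to $\Prob$.
\end{proposition}

This is a simple martingale statement. The content of the main theorem is that, for permutations, there is no singular part.

\begin{theorem}\label{main}
Let $d\ge1$, and let $S\subset\T^d$ satisfy Assumptions \ref{ass-gap} and \ref{ass-irr}. Then $\Prob$ is quasi-invariant and ergodic under the group of finite permutations of $\Z^d$. For every finite permutation $\sigma$, almost surely,
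\begin{equation}\label{RN}
\frac{d\Prob\circ\sigma}{d\Prob}(X)=\det A_{X\triangle\sigma X}(X).
\end{equation}
\end{theorem}

For the discrete sine-process, the right-hand side of \eqref{RN} necessarily coincides with the regularized multiplicative functional of \cite{Buf}.

Given a finite set $B$ and $Y\subset B$, let $\Prob^{Y,B}$ be the law of $X\setminus B$ conditioned on $X\cap B=Y$. These are the reduced Palm measures with prescribed particles and holes.

\begin{theorem}\label{dichotomy}
Under the assumptions of Theorem \ref{main}, exactly one of the following holds.
\begin{enumerate}
\item For every finite $B$, the conditional law of $X\cap B$ given $X\setminus B$ is almost surely carried by subsets of one cardinality, and charges every subset of that cardinality. The measures $\Prob^{Y,B}$ and $\Prob^{Y',B}$ are equivalent if $\#Y=\#Y'$ and mutually singular otherwise.
\item For every finite $B$, this conditional law almost surely charges every subset of $B$. The measures $\Prob^{Y,B}$, $Y\subset B$, are all equivalent.
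\end{enumerate}
\end{theorem}

In the terminology of Ghosh and Peres \cite{GP}, the process is tolerant, and the number of particles is the only quantity that can be rigid.

{\bf Remark.} For finite unions of arcs in $\T$, the first alternative holds, by the rigidity results of \cite{Gh,BDQ}. We do not determine which alternative holds for a given $S$ when $d\ge2$. We also do not know whether Assumption \ref{ass-gap} can be replaced by the requirement that $S$ and its complement have positive measure.

\subsection{A gap theorem}
By the theorems of Fabry and P\'olya \cite{Po}, a nonzero sequence of polynomial growth with a spectral gap cannot have support of density zero. For $d\ge2$ this is false: a function with a spectral gap can be supported on a lattice line. The next theorem says that concentration on rational subspaces is the only obstruction.

\begin{theorem}\label{gap}
Let $U\subset\T^d$ be open and nonempty. There exist $\delta>0$ and a finite family $\HH$ of nonzero rational linear subspaces of $\R^d$ with the following property. Let $g$ be a function of polynomial growth on $\Z^d$ such that $g(0)\ne0$ and $\widehat g$ vanishes on $U$. Then for all $R\ge R_0(g)$ and every $a\in\R^d$ there is $H\in\HH$ such that
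$$
\#\{z\in H\cap Q_R:\ z\ne0,\ g(z)\ne0,\ a\cdot z\le0\}>\delta R^{\dim H}.
$$
\end{theorem}

It is essential for us that the subspaces pass through the given point of the support and that the half-space is arbitrary. Theorem \ref{gap} is derived from an inequality of Tur\'an type. In Tur\'an's lemma \cite{Tu,Na}, the exponent is the number of frequencies. Here it is controlled by the number of \emph{collinear} frequencies.

\begin{theorem}\label{turan}
There are $c,C>0$, depending only on $d$, with the following property. If $R\ge2$, and the support of $g$ lies in $Q_R$ and has at most $\lambda R$ points on every line, then
$$
\max_x|g(x)|\le e^{tR}\max_{|\xi|\le t}|\widehat g(\xi)|,\qquad t=C\lambda^c .
$$
\end{theorem}

\subsection{Outline of the argument}
Join two sites if the corresponding entry of $A(X)$ is nonzero. We describe the number rigid case, in which this graph is bipartite, and a particle is joined to a hole exactly when their exchange is allowed. We must show that the bipartite graph is complete.

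{\it Step 1. Distant modifications.} The graph is connected. If a particle $x$ and a hole $y$ are not adjacent but have neighbours in the same distant box, then a modification of $X$ near that box makes them adjacent. Distant modifications rarely affect a fixed event, so this situation is unlikely. This use of distant pivotal changes is in the spirit of Lyons and Schramm \cite{LSch}.

{\it Step 2. Abundance of neighbours.} A site together with its neighbours is the support of a function with a spectral gap. By Theorem \ref{gap}, every site has many neighbours in every half-space.

{\it Step 3. Cycles.} It could still happen that the neighbours of particles and the neighbours of holes avoid each other. Edges between distant boxes, directed from particles to holes, would then form almost no short cycles, and long directed paths in a bounded region would be superexponentially rare. Step 2 shows that they are at worst exponentially rare. Thus distant boxes are joined in both directions with positive probability, and Step 1 turns this into completeness.

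\subsection{Organization of the paper}
Section 2 constructs the matrix $A$ and its graph. Section 3, which involves no probability, contains the proofs of Theorems \ref{gap} and \ref{turan}. Theorems \ref{main} and \ref{dichotomy} are proved in Section 4.

\section{The exchange graph}

In this section and in Section 4, Assumption \ref{ass-gap} is in force. Assumption \ref{ass-irr} is used from Proposition \ref{connected} on. Two sites are called \emph{opposite} if one is a particle and the other a hole.

\subsection{Finite boxes}
By inclusion and exclusion,
\begin{equation}\label{cyl}
\det D_n(X)=\Prob\{X':X'\cap Q_n=X\cap Q_n\}.
\end{equation}
A nonzero trigonometric polynomial cannot vanish on $S$ or on its complement, so $0<\Pi_n<1$. The determinant \eqref{cyl} is $\det(1-\Pi_n)$ times a principal minor of the positive definite matrix $\Pi_n(1-\Pi_n)^{-1}$, and is therefore positive.

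For $T\subset Q_n$, passing from $X$ to $\tau_TX$ interchanges the rows of $D_n$ and of $1-D_n=A_nD_n$ indexed by $T$. Thus
\begin{align*}
D_n(\tau_TX)&=\bigl(1-\chi_T+\chi_TA_n(X)\bigr)D_n(X),\\
1-D_n(\tau_TX)&=\bigl(\chi_T+(1-\chi_T)A_n(X)\bigr)D_n(X).
\end{align*}
It follows that
\begin{equation}\label{ratio}
\det (A_n(X))_T=\frac{\det D_n(\tau_TX)}{\det D_n(X)}.
\end{equation}
It also follows that $A_n(\tau_TX)$ is the principal pivot transform of $A_n(X)$. In block form with respect to $T$ and its complement, this transform is
\begin{equation}\label{pivot}
\begin{pmatrix}\alpha&\beta\\ \gamma&\kappa\end{pmatrix}\longmapsto
\begin{pmatrix}\alpha^{-1}&-\alpha^{-1}\beta\\ \gamma\alpha^{-1}&\kappa-\gamma\alpha^{-1}\beta\end{pmatrix}.
\end{equation}

Let $J=2\chi_X-1$. Then $D_n=J(\Pi_n-1+\chi_X)$, so $A_nJ$ is Hermitian. Hence $|A_n(u,v)|=|A_n(v,u)|$ and, for $u\ne v$,
\begin{equation}\label{two}
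\det (A_n)_{\{u,v\}}=A_n(u,u)A_n(v,v)\pm|A_n(u,v)|^2,
\end{equation}
with the plus sign if $u,v$ are opposite and the minus sign otherwise.

\subsection{Proof of Proposition \ref{limit}}
Let $\mathcal F_n$ be the $\sigma$-algebra generated by $X\cap Q_n$. The following lemma is a variant of the martingale property of conditional kernels \cite{BLPS,Ly,BQS}.

\begin{lemma}\label{mart}
Fix a site $v$ and a function $r$ on $\Z^d$. Then
$$
m_n=\sum_{u\in Q_n}r(u)D_n^{-1}(u,v),\qquad n\ge|v|,
$$
is a martingale, and $\ee\,\chi_{\{v\in X\}}m_n=r(v)$.
\end{lemma}

\begin{proof}
By Cramer's rule, $m_n\det D_n$ is the determinant of $D_n$ with row $v$ replaced by $r$. Row $u$ of $D_n$ depends only on whether $u\in X$, and its two possible values add up to the coordinate vector $e_u$. Summing the determinant over the two states of a site $u\ne v$ therefore deletes the row and the column $u$. In view of \eqref{cyl}, both assertions follow.
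\end{proof}

By \eqref{cyl} and \eqref{ratio}, $\det(A_n)_T$ is the density of $\Prob\circ\tau_T$ with respect to $\Prob$ on $\mathcal F_n$. In particular, it is positive and has mean $1$. By \eqref{two}, the entries of $A_n$ are bounded in $L_1$, and
\begin{equation}\label{L2}
\ee\,\chi_{\{u,v\text{ opposite}\}}|A_n(u,v)|^2\le1 .
\end{equation}
The entries are martingales by Lemma \ref{mart}, so they converge almost surely. The limit of the densities on $\mathcal F_n$ is the density of the absolutely continuous part. \qed

\subsection{Admissible modifications}
Call a finite set $T$ \emph{admissible} for $X$ if $\det A_T(X)>0$. In this case the limit $A(\tau_TX)$ exists and is obtained from $A(X)$ by \eqref{pivot}. In particular, for $T'$ disjoint from $T$,
\begin{equation}\label{cocycle}
\det A_{T\cup T'}(X)=\det A_T(X)\,\det A_{T'}(\tau_TX).
\end{equation}

We note three consequences of Proposition \ref{limit}. First, the principal minors of $A$ are almost surely covariant under translations of $\Z^d$. By \eqref{two}, so are the numbers $|A(u,v)|$. Second, for finite $B$ and $T\subset B$, almost surely,
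\begin{equation}\label{cond}
\frac{\Prob\bigl(\tau_TX\cap B\,\big|\,X\setminus B\bigr)}{\Prob\bigl(X\cap B\,\big|\,X\setminus B\bigr)}=\det A_T(X).
\end{equation}
Third, for every event $\YY$ and every $s>0$,
\begin{equation}\label{markov}
\Prob(\det A_T\ge s,\ \tau_TX\in\YY)\le\Prob(\YY)/s .
\end{equation}
In particular, an almost sure property holds almost surely for all admissible modifications of $X$.

\begin{lemma}\label{stab}
Fix a finite set $T$.
\begin{enumerate}
\item As $\Prob(\YY)\to0$, the probability that $T+z$ is admissible and $\tau_{T+z}X\in\YY$ tends to zero, uniformly in $z$.
\item For a fixed event $\ZZ$, the probability that $T+z$ is admissible and $\chi_\ZZ(\tau_{T+z}X)\ne\chi_\ZZ(X)$ tends to zero as $z\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{markov} and stationarity, the first probability is at most
$$
\Prob(0<\det A_T<s)+\Prob(\YY)/s
$$
for every $s>0$. This gives (1). For (2), approximate $\ZZ$ by a cylinder event $\ZZ'$. For large $z$ the event $\ZZ'$ is invariant under $\tau_{T+z}$, and it remains to apply (1) to $\YY=\ZZ\triangle\ZZ'$.
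\end{proof}

We use the theorem of Lyons \cite[Theorem 7.15]{Ly}: the determinantal measure of a positive contraction on a countable set has trivial tail $\sigma$-algebra. In particular, $\Prob$ is ergodic under translations.

\begin{lemma}\label{zero-one}
Suppose that, almost surely, $\chi_\ZZ(\tau_TX)=\chi_\ZZ(X)$ for all admissible $T$. Then $\Prob(\ZZ)\in\{0,1\}$.
\end{lemma}

\begin{proof}
By \eqref{cond}, for every finite $B$, the function $\chi_\ZZ$ is almost surely constant on the support of the conditional measure given $X\setminus B$. So $\ZZ$ coincides with a tail event up to a null set.
\end{proof}

\subsection{The graph}
The \emph{exchange graph} of $X$ has vertex set $\Z^d$, and distinct sites $u,v$ are adjacent if $A(u,v)\ne0$. Let $N(u)$ be the set of those neighbours of $u$ that are opposite to $u$. Call $u$ \emph{free} if $A(u,u)>0$. Principal minors of $A$ are nonnegative, so \eqref{two} shows that all neighbours of a site that is not free are opposite to it.

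\begin{proposition}\label{connected}
The exchange graph is almost surely connected.
\end{proposition}

This is proved in the next subsection. Paths in the graph give admissible sets, much as shortest augmenting paths do in matroid theory. A path is \emph{induced} if only consecutive vertices of it are adjacent.

\begin{lemma}\label{path}
Let $u_1,\dots,u_k$ be an induced path, and assume that $u_1,\dots,u_{k-1}$ are not free. If $k$ is even or $u_k$ is free, then $\{u_1,\dots,u_k\}$ is admissible.
\end{lemma}

\begin{proof}
The submatrix is tridiagonal. For $k\ge2$, we have $A(u_1,u_1)=0$ and the sites $u_1,u_2$ are opposite. Therefore
$$
\det A_{\{u_1,\dots,u_k\}}=|A(u_1,u_2)|^2\det A_{\{u_3,\dots,u_k\}},
$$
and induction applies.
\end{proof}

\subsection{Neighbourhoods as supports}

\begin{proposition}\label{spectrum}
Almost surely, for every site $x$, the set $\{x\}\cup N(x)$ is the support of a function $f_x$ of polynomial growth with the following property. If $x$ is a particle, then $\widehat f_x$ vanishes on the interior of $\T^d\setminus S$. If $x$ is a hole, then $\widehat f_x$ vanishes on the interior of $S$.
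\end{proposition}

\begin{proof}
Replacing both $X$ and $S$ by their complements does not change $D_n$, so it suffices to treat particles. All random variables below are set to zero if $x\notin X$. Put $f_x(x)=1$, put $f_x(u)=0$ for the other particles $u$, and put $f_x(u)=A(u,x)$ for holes $u$.

Let $c_n=D_n^{-1}e_x$, extended by zero outside $Q_n$. The equation $D_nc_n=e_x$ says that $\Pi c_n=e_x$ on $X\cap Q_n$ and $\Pi c_n=c_n$ on $Q_n\setminus X$. Hence $\Pi c_n(u)\to f_x(u)$ for every $u$. By Lemma \ref{mart} with $r=\Pi(u,\cdot)$ and by \eqref{L2}, the sequence $\Pi c_n(u)$ is a martingale bounded in $L_2$. Consequently,
\begin{equation}\label{mean}
\ee|f_x(u)|^2\le1,\qquad \ee\bigl(f_x(u)\,|\,\mathcal F_n\bigr)=\Pi c_n(u),\qquad \ee f_x(u)=\Pi(u,x).
\end{equation}
The first relation gives polynomial growth, by the Borel--Cantelli lemma.

Let $\widehat\varphi$ be smooth and supported in the interior of $\T^d\setminus S$. The series $\sum_u f_x(u)\overline{\varphi(u)}$ converges in $L_2$. Its conditional expectation with respect to $\mathcal F_n$ is $\langle\Pi c_n,\varphi\rangle=0$ for all large $n$, so it vanishes almost surely. It remains to take a countable dense family of test functions.
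\end{proof}

\begin{proof}[Proof of Proposition \ref{connected}]
The transform \eqref{pivot} is an involution and preserves the property of being block diagonal with respect to a given partition of $\Z^d$. So admissible modifications do not change the connected components. By Lemma \ref{zero-one}, two given sites lie in the same component with probability $0$ or $1$. If $u\ne x$ and $\Pi(u,x)\ne0$, then $u$ and $x$ are adjacent with positive probability, by \eqref{mean}. Now apply Assumption \ref{ass-irr}.
\end{proof}

\section{Functions with a spectral gap}

In this section $R\ge2$ is an integer. The letters $c,C$ denote positive constants that may change from line to line and, unless stated otherwise, depend only on $d$.

\subsection{Multipliers}
For a finitely supported function $g$ on $\Z^d$, set
$$
[g]_t=\max_{|\xi|\le t}|\widehat g(\xi)| .
$$
Let $\MM_R(t)$ be the class of functions $F(x)=\int e^{ix\cdot\xi}\,dm(\xi)$, where $m$ is a complex measure on $[-t,t]^d$ of total variation at most $e^{tR}$. Then
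\begin{equation}\label{mult}
\MM_R(t)\MM_R(s)\subset\MM_R(t+s),\qquad [Fg]_s\le e^{tR}[g]_{s+t}\quad\text{for }F\in\MM_R(t).
\end{equation}
For a finite set $Y\subset\Z^d\setminus\{0\}$, define the cost of separating $Y$ from the origin:
$$
\sep_R(Y)=\min\{t:\text{ there is }F\in\MM_R(t)\text{ with }F(0)=1,\ F|_Y=0\}.
$$
The minimum exists by weak compactness and is at most $\pi$. The cost of a union is at most the sum of the costs. By the Hahn--Banach theorem, $\sep_R(Y)\le t$ if and only if
\begin{equation}\label{dual}
|g(0)|\le e^{tR}[g]_t\quad\text{for all $g$ supported on }Y\cup\{0\}.
\end{equation}

Polynomials are turned into multipliers by means of the function
$$
\omega(x)=\prod_{j=1}^d\frac{\sin(x_j/R)}{x_j/R},\qquad e^{-d}\le\omega\le1\ \text{ on }Q_R .
$$
The functions $\omega$ and $x_j\omega$ are Fourier transforms of measures on $[-1/R,1/R]^d$ of total variation at most $1$ and $R$, respectively.

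Call a set $Y\subset Q_R$ \emph{$\lambda$-thin} if it has at most $\lambda R$ points on every line. If $Y$ is nonempty, then $\lambda\ge1/R$. Fixed powers of $R$ can therefore be absorbed in factors $e^{C\lambda^cR}$ with $c\le1/2$, and we do so without further comment.

\subsection{Polynomial interpolation on thin sets}

\begin{lemma}\label{interp}
Every function on a $\lambda$-thin set $Y\subset Q_R$ is the restriction of a polynomial of degree at most $C\lambda^cR$.
\end{lemma}

\begin{proof}
Degree $2dR$ always suffices, so assume that $1/R\le\lambda\le2^{-d}$. Put $\ell=\lceil\lambda^{-1/(d(d+2))}\rceil$ and $D=\lceil C_0R/\ell\rceil$, with a large constant $C_0$. Suppose that a function $g\ne0$ on $Y$ satisfies $\sum g(x)p(x)=0$ for all polynomials $p$ of degree at most $2D$. We derive a contradiction.

We first thin out the support. Let $Y'\subset Y$ be nonempty, let $v\in Q_\ell\setminus\{0\}$, and put $Y^+=Y'+\{0,\dots,R\}v$. The set $Y'$ meets at least $\#Y'/(\lambda R)$ lines parallel to $v$, so $\#Y^+\ge\#Y'/\lambda$. The set $Y^+\subset Q_{2\ell R}$ is covered by fewer than $1/\lambda$ lattice cubes with $k=\lceil12\ell R\lambda^{1/d}\rceil$ points on a side. One of these cubes contains more than $\#Y'$ points of $Y^+$, and polynomials of degree at most $dk$ take arbitrary values on it. Hence some polynomial $p$ of degree at most $dk$ vanishes on $Y'$ but not on all of $Y^+$.

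Take the least $j\ge1$ for which $p$ does not vanish on all of $Y'+jv$. The polynomial $p(x+jv)$ is nonzero at some point of $Y'$, and it vanishes at every $x$ such that $x+v\in Y'$.

Apply this to the support of $g$, multiply $g$ by the polynomial obtained, and repeat with each $v\in Q_\ell\setminus\{0\}$ in turn. The total degree used is at most $C\ell^{d+1}\lambda^{1/d}R\le D$. We obtain a function $h\ne0$ that annihilates all polynomials of degree at most $D$, and whose support consists of points at mutual distances greater than $\ell$.

We now use Ingham's argument \cite{In}. Let $\varphi$ be the Fourier transform of a smooth probability density supported in $[-1,1]^d$, and let $y$ be a point at which $|h|$ is maximal. If $t=C_1/\ell$ with $C_1$ large, then the sum of $|\varphi(t(x-y))|$ over the other points $x$ of the support is at most $1/2$. Hence
$$
\tfrac12|h(y)|\le\Bigl|\sum_xh(x)\varphi(t(x-y))\Bigr|\le[h]_t .
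$$
On the other hand, Taylor's formula for $e^{ix\cdot\xi}$ gives
$$
[h]_t\le|h(y)|(2R+1)^d\frac{(dtR)^{D}}{D!}\le|h(y)|(2R+1)^de^{-D},
$$
provided that $C_0\ge e^2dC_1$. Since $D\ge C_0R^{2/3}/2$, the two estimates are incompatible for large $C_0$.
\end{proof}

Lemma \ref{interp} gives no bound on the interpolating polynomials. We get bounds at half of the points from the fact that a nonzero integer determinant is at least $1$ in modulus, as in the method of Bombieri and Pila \cite{BP}.

\begin{lemma}\label{half}
Let $g$ be supported on a $\lambda$-thin set $Y\subset Q_R$. Then, with $t=C\lambda^c$, at most $\#Y/2$ points $x$ satisfy $|g(x)|>e^{tR}[g]_t$.
\end{lemma}

\begin{proof}
Let $n=\#Y\ge1$, and let $D=\theta R$ be the degree bound of Lemma \ref{interp}, rounded up. We may assume $\theta\le1$, since the assertion is trivial for $t\ge\pi$. The polynomials
$$
q(x)=\prod_j\binom{x_j}{k_j},\qquad k_1+\dots+k_d\le D,
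$$
take integer values on $\Z^d$ and span the polynomials of degree at most $D$. Choose $n$ of them so that the matrix $E=(q_i(x))_{x\in Y,\,i\le n}$ is invertible. Then $|\det E|\ge1$.

We have
$$
\prod_j\frac{(2R)^{k_j}}{k_j!}\le\theta^{-D}e^{2dD}\le e^{C\sqrt\theta R}.
$$
The left-hand side bounds both $|q|$ on $Q_R$ and the total variation of the measure representing $q\omega^D$. Let $\Delta$ be the diagonal matrix with entries $g(x)\omega(x)^{2D}$, $x\in Y$. The entries of $E^{\mathsf T}\Delta E$ are the sums of $g\cdot q_i\omega^D\cdot q_j\omega^D$. Thus, for some $s=C\lambda^c$, the operator norms satisfy
$$
\|E\|\le e^{sR},\qquad \|E^{\mathsf T}\Delta E\|\le e^{sR}[g]_s .
$$
Since $|\det E|\ge1$, at most $n/4$ singular values of $E$ are less than $e^{-3sR}$. So $E^{-1}$ is the sum of a matrix of norm at most $e^{3sR}$ and a matrix of rank at most $n/4$. It follows that $\Delta$ is the sum of a matrix of norm at most $e^{7sR}[g]_s$ and a matrix of rank at most $n/2$. Therefore at most $n/2$ diagonal entries of $\Delta$ exceed $e^{7sR}[g]_s$ in modulus. Finally, $\omega^{2D}\ge e^{-2d\theta R}$ on $Y$.
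\end{proof}

\subsection{Sets avoiding hyperplanes of small height}
We shall iterate Lemma \ref{half} about $\log R$ times. To make the losses summable, at each step we first remove the lines that carry too many points, by induction on the dimension.

Let $d\ge2$, and let $v\in\Z^d$ be primitive. Choose $k$ with $v_k\ne0$ and put
$$
\pi_v:\R^d\to\R^{d-1},\qquad\pi_v(x)=(v_kx_i-v_ix_k)_{i\ne k}.
$$
This map is surjective, has kernel $\R v$, and takes $Q_R$ into the cube $Q_{2|v|R}$ of $\Z^{d-1}$. Composing a multiplier with $\pi_v$, we obtain
\begin{equation}\label{pull}
\sep_R(Y)\le2d|v|\,\sep_{2|v|R}(\pi_vY)\qquad\text{if }0\notin\pi_vY .
\end{equation}
Note also that if a line contains more than $\lambda R\ge2$ points of $Q_R$, then its primitive direction $v$ satisfies $|v|\le4/\lambda$.

\begin{proposition}\label{generic}
Let $0<\gamma<1$. Suppose that $Y\subset Q_R$, that $\#Y\le\delta R^d$, and that $a\cdot x\ne0$ for all $x\in Y$ and all $a\in\Z^d$ with $0<|a|\le R^\gamma$. Then $\sep_R(Y)\le C\delta^c$, where $c,C$ depend only on $d$ and $\gamma$.
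\end{proposition}

\begin{proof}
We may assume that $R^{-d}\le\delta\le1$ and that $R$ is large, since $\sep_R\le\pi$.

Let $d=1$ and $m=\#Y$. Take $F(x)=\prod_{y\in Y}\bigl((1-x/y)\omega(x)\bigr)$. It is represented by a measure on $[-\delta,\delta]$ of total variation at most
$$
\prod_{y\in Y}\frac{2R}{|y|}\le\frac{(4R)^m}{m!}\le e^{C\sqrt\delta R}.
$$

Now let $d\ge2$, and assume the proposition in dimension $d-1$. We verify \eqref{dual}. Let $g_0$ be supported on $Y\cup\{0\}$, with $g_0(0)=1$. Put $Y_0=Y$ and $\delta_j=2^{-j}\delta$. We construct functions $g_j$ supported on $Y_j\cup\{0\}$ such that
$$
Y_j\subset Y,\qquad\#Y_j\le\delta_jR^d,\qquad g_j(0)=1,
$$
and, with $t_j=C\delta_j^c$,
\begin{equation}\label{step}
[g_{j+1}]_s\le e^{3t_jR}[g_j]_{s+3t_j}\qquad\text{for all }s\ge0 .
\end{equation}
The construction stops when $Y_j$ is empty, and then $[g_j]_0=1$. Iterating \eqref{step}, we obtain $1\le e^{tR}[g_0]_t$ with $t=3\sum_jt_j\le C\delta^c$, as required.

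Suppose that $g_j$ has been constructed and that $Y_j\ne\varnothing$, so that $\delta_j\ge R^{-d}$. Put $\lambda=\delta_j^\eta\ge R^{-d\eta}$, with a small $\eta=\eta(d,\gamma)>0$. Call a line \emph{rich} if it contains more than $\lambda R$ points of $Y_j$. Rich lines have at most $C\lambda^{-d}$ directions $v$, and each direction has at most $\delta_jR^{d-1}/\lambda$ of them.

Let $Y_{j,v}$ be the set of points of $Y_j$ on rich lines of direction $v$, and let $R'=2|v|R$. If $a'\in\Z^{d-1}$ and $0<|a'|\le(R')^{\gamma/4}$, then $a'\cdot\pi_v(x)=a\cdot x$ for an integer vector $a$ with
$$
0<|a|\le d|v|(R')^{\gamma/4}\le R^\gamma,
$$
provided that $\eta$ is small. So $\pi_vY_{j,v}$ satisfies the hypotheses of the proposition with parameters $R'$, $\gamma/4$ and $\delta_j/\lambda$. Let $c'$ be the exponent given by the induction hypothesis. By \eqref{pull},
$$
\sep_R\Bigl(\bigcup_vY_{j,v}\Bigr)\le C\lambda^{-d-1}(\delta_j/\lambda)^{c'}\le C\delta_j^{c'/2},
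$$
again for small $\eta$. Let $F$ be a corresponding multiplier, and put $h=Fg_j$. Then $h(0)=1$, and the support of $h$ is a $2\lambda$-thin subset of $Y_j\cup\{0\}$.

Choose the constants in $t_j=C\delta_j^c$ so that $F\in\MM_R(t_j)$, Lemma \ref{half} holds for $h$ with $t=t_j$, and $e^{t_jR}\ge1+(2R+1)^d$. Put
$$
\varepsilon=e^{t_jR}[h]_{t_j}\le e^{2t_jR}[g_j]_{2t_j}.
$$
If $\varepsilon\ge1$, take $g_{j+1}=e_0$ and $Y_{j+1}=\varnothing$; then \eqref{step} holds. Otherwise, let $g_{j+1}$ be the restriction of $h$ to the set $\{|h|>\varepsilon\}$. This set contains $0$ and has at most $(\#Y_j+1)/2$ points, so $\#Y_{j+1}\le\#Y_j/2$. Finally,
$$
[g_{j+1}]_s\le[h]_s+(2R+1)^d\varepsilon,
$$
which, together with \eqref{mult}, gives \eqref{step}.
\end{proof}

\subsection{Proof of Theorem \ref{turan}}
The quantity $[g]_t$ does not change when $g$ is translated. Doubling $R$ and using \eqref{dual}, we see that it suffices to prove
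$$
\sep_R(Y\setminus\{0\})\le C\lambda^c
$$
for every $\lambda$-thin set $Y\subset Q_R$ containing $0$.

Let $\gamma=1/(4d)$, and let $W$ be the union of the hyperplanes $a^\perp$ with $a\in\Z^d$, $0<|a|\le R^\gamma$. Since $\#Y\le C\lambda R^d$, Proposition \ref{generic} applies to $Y\setminus W$. For $d=1$ we have $W=\{0\}$, and the proof is finished. For $d\ge2$, it remains to prove the inequality of the theorem for functions $g$ supported on $Y\cap W$. We assume the theorem in dimension $d-1$.

For $x\in W$, let $V(x)$ be the intersection of those of our hyperplanes that contain $x$. Let $g^{(k)}$ be the restriction of $g$ to $\{x:\dim V(x)\le k\}$, so that $g^{(d-1)}=g$ and $g^{(-1)}=0$. For a subspace $V$ of dimension $k$ that occurs as some $V(x)$, put
$$
F_V(x)=\prod_{0<|a|\le R^\gamma,\ V\not\subset a^\perp}\bigl((a\cdot x)\,\omega(x)\bigr).
$$
There are at most $CR^{1/4}$ factors. Hence, with $s=CR^{-1/2}\le C\lambda^{1/2}$, we have $F_V\in\MM_R(s)$, and all nonzero values of $F_V$ on $Q_R$ are at least $e^{-sR}$ in modulus. For $x\in W\cap Q_R$, the value $F_V(x)$ is nonzero exactly when $V(x)\supset V$. On the support of $g^{(k)}$ this means that $V(x)=V$.

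The function $F_Vg^{(k)}$ is thus supported in the proper subspace $V$. Deleting a suitable coordinate is injective on $V$. It takes $F_Vg^{(k)}$ to a function on $\Z^{d-1}$ with $\lambda$-thin support, whose Fourier transform is a restriction of that of $F_Vg^{(k)}$. Apply the induction hypothesis for each $V$ and use \eqref{mult}. With $t=C\lambda^c$, we get
$$
\sum_x|g^{(k)}(x)-g^{(k-1)}(x)|\le e^{tR}[g^{(k)}]_t,
\qquad\text{whence}\qquad [g^{(k-1)}]_t\le2e^{tR}[g^{(k)}]_t .
$$
Descending from $k=d-1$ to $k=0$, we obtain $\sum_x|g(x)|\le d(2e^{tR})^d[g]_t$. \qed

\subsection{Proof of Theorem \ref{gap}}

\begin{proposition}\label{separation}
For every $t>0$ there are $\delta>0$, $R_0$ and a finite family $\HH$ of nonzero rational subspaces of $\R^d$ with the following property. If $R\ge R_0$, $Y\subset Q_R\setminus\{0\}$, and $\#(Y\cap H)\le\delta R^{\dim H}$ for all $H\in\HH$, then $\sep_R(Y)\le t$.
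\end{proposition}

\begin{proof}
By Theorem \ref{turan} and \eqref{dual}, there is $\lambda>0$ such that, for large $R$, every $\lambda$-thin subset of $Q_R\setminus\{0\}$ has cost at most $t/2$. For $d=1$ we take $\HH=\{\R\}$ and $\delta=\lambda$.

For $d\ge2$ we use induction. Call a line rich if it contains more than $\lambda R$ points of $Y$, and let $Y_v$ be the set of points of $Y$ on rich lines of direction $v$. The set $Y\setminus\bigcup_v Y_v$ is $\lambda$-thin, and only the finitely many directions with $|v|\le4/\lambda$ occur. By \eqref{pull}, it suffices to ensure that $0\notin\pi_vY_v$ and $\sep_{2|v|R}(\pi_vY_v)\le t'$ for a suitable $t'=t'(t,d)>0$.

Let $\delta'\le1$ and $\HH'$ correspond to $t'$ in dimension $d-1$. Put $\delta=\lambda\delta'$, and let $\HH$ consist of the lines $\R v$ and the subspaces $\pi_v^{-1}H'$, where $|v|\le4/\lambda$ and $H'\in\HH'$. Then no rich line passes through $0$, and
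$$
\#(\pi_vY_v\cap H')\le\frac{\delta R^{\dim H'+1}}{\lambda R}=\delta'R^{\dim H'} .
$$
The induction hypothesis applies.
\end{proof}

We now prove Theorem \ref{gap}. Multiplying $g$ by a constant and a character, we may assume that $g(0)=1$ and $U\supset[-4\varepsilon,4\varepsilon]^d$, where $0<\varepsilon<\pi/4$. Put
$$
g_R(x)=g(x)\prod_{j=1}^d\binom{2R}{R+x_j}\Big/\binom{2R}{R}.
$$
This function is supported in $Q_R$. Its Fourier transform is the convolution of $\widehat g$ with $\prod_j\cos^{2R}(\xi_j/2)$, times a factor $O(R^{d/2})$. The distribution $\widehat g$ has finite order and vanishes on $U$. Hence, for large $R$,
$$
[g_R]_{2\varepsilon}\le e^{-bR},\qquad b=-\log\cos(\varepsilon/2).
$$
Let $\mu=(\varepsilon/\pi)^d$ and $t=\min(\varepsilon,b\mu/2)$. Take $\delta$ and $\HH$ from Proposition \ref{separation}; they depend only on $U$.

Suppose that the conclusion of the theorem fails for a large $R$ and some $a$. Then there is $F\in\MM_R(t)$ such that $h=Fg_R$ satisfies $h(0)=1$, and $a\cdot x>0$ at all other points of the support of $h$. As the support is finite, we can replace $a$ by an integer vector. We use the following inequality, cf.\ Helson and Lowdenslager \cite{HL}:
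\begin{equation}\label{jensen}
\int_{\T^d}\log|\widehat h(\xi)|\,d\xi\ge0 .
\end{equation}
To prove it, apply Jensen's inequality to the polynomial $\zeta\mapsto\sum_xh(x)e^{ix\cdot\xi}\zeta^{a\cdot x}$, which equals $1$ at $\zeta=0$, and integrate in $\xi$.

On the other hand, \eqref{mult} gives $|\widehat h|\le e^{tR}R^{O(1)}$ everywhere, and $|\widehat h|\le e^{(t-b)R}$ on the cube $[-\varepsilon,\varepsilon]^d$, which has measure $\mu$. So the integral in \eqref{jensen} is at most $(t-b\mu)R+O(\log R)$, with a constant independent of $a$. This is negative for large $R$, a contradiction. \qed

\section{Completeness of the exchange graph}

\subsection{Abundance of neighbours}
By Proposition \ref{spectrum} and Theorem \ref{gap}, there are $\delta\in(0,1]$ and a finite family $\HH$ of nonzero rational subspaces, depending only on $S$, such that almost surely every site $u$ has the following property for all sufficiently large $R$:
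\begin{equation}\tag{$*_R$}
\begin{gathered}
\text{for every $a\in\R^d$ there is $H\in\HH$ such that}\\
\#\{z\in H\cap Q_R:\ u+z\in N(u),\ a\cdot z\le0\}>\delta R^{\dim H}.
\end{gathered}
\end{equation}

\begin{corollary}\label{nonvanish}
Let $u$ be a site and $\ZZ$ an event, possibly on an extension of our probability space. If $\Prob(\ZZ\cap\{z\in N(u)\})\to0$ as $z\to\infty$, then $\Prob(\ZZ)=0$.
\end{corollary}

\begin{proof}
By $(*_R)$ and Fatou's lemma,
$$
\delta\,\Prob(\ZZ)\le\liminf_{R\to\infty}\sum_{H\in\HH}R^{-\dim H}\sum_{z\in H\cap Q_R}\Prob\bigl(\ZZ\cap\{u+z\in N(u)\}\bigr)=0 .\qedhere
$$
\end{proof}

\subsection{Free sites}

\begin{proposition}\label{free}
Either almost surely all sites are free, or almost surely no site is free.
\end{proposition}

\begin{proof}
Suppose that free sites exist with positive probability, hence almost surely. Let $\varepsilon_r$ be the probability that no free site can be reached from $0$ by a path inside $Q_r$. By Proposition \ref{connected}, $\varepsilon_r\to0$.

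Let $\ZZ$ be the event that a given site $u$ is not free, and let $|z-u|>r$. Suppose that $\ZZ$ occurs, that $z\in N(u)$, and that a free site can be reached from $z$ inside $z+Q_r$. Take a shortest path $u,u_1,\dots,u_k$ with $u_k$ free and all $u_i$ in $z+Q_r$. It is induced, and only its last vertex is free. By Lemma \ref{path}, both $T=\{u_1,\dots,u_k\}$ and $T\cup\{u\}$ are admissible. By \eqref{cocycle}, the site $u$ is free for $\tau_TX$.

There are finitely many possibilities for $T-z$, so Lemma \ref{stab}(2) gives
$$
\limsup_{z\to\infty}\Prob(\ZZ\cap\{z\in N(u)\})\le\varepsilon_r .
$$
Let $r\to\infty$ and apply Corollary \ref{nonvanish}.
\end{proof}

From here to the end of Subsection \ref{sub-complete}, we assume that almost surely no site is free. The exchange graph is then bipartite, and $N(u)$ is the set of all neighbours of $u$. Our aim is

\begin{proposition}\label{complete}
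If there are no free sites, then almost surely every particle is adjacent to every hole.
\end{proposition}

\subsection{Shortcuts}
Say that the box $z+Q_r$ is \emph{$r'$-connected} if any two of its sites are joined by a path inside $z+Q_{r'}$. The probability of this event does not depend on $z$ and tends to $1$ as $r'\to\infty$.

\begin{lemma}\label{shortcut}
Almost surely the following holds. Let $z+Q_r$ be $r'$-connected. Let a particle $x$ and a hole $y$ lie outside $z+Q_{r'}$, be nonadjacent, and both have neighbours in $z+Q_r$. Then there is an admissible $T\subset z+Q_{r'}$ such that $x$ and $y$ are adjacent for $\tau_TX$.
\end{lemma}

\begin{proof}
Take a shortest path from $x$ to $y$ whose interior lies in $z+Q_{r'}$, and let $T$ be its interior. The path is induced and has an even number of vertices. By Lemma \ref{path}, both $T$ and $T\cup\{x,y\}$ are admissible, so $\det A_{\{x,y\}}(\tau_TX)>0$ by \eqref{cocycle}. The configuration $\tau_TX$ has no free sites, and the claim follows from \eqref{two}.
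\end{proof}

Apply Lemma \ref{stab}(2) to the event that $x$ and $y$ are adjacent, and then let $r'\to\infty$. We obtain

\begin{corollary}\label{avoid}
Fix sites $x,y$ and $r\ge0$. The probability that $x$ and $y$ are opposite, nonadjacent, and both have neighbours in $z+Q_r$ tends to zero as $z\to\infty$.
\end{corollary}

For sets $B,B'\subset\Z^d$, write $B\to B'$ if some particle in $B$ is adjacent to some hole in $B'$. The main step towards Proposition \ref{complete} is

\begin{proposition}\label{mutual}
There is $r$ such that $\limsup\limits_{z\to\infty}\Prob(Q_r\to z+Q_r\to Q_r)>0$.
\end{proposition}

We argue by contradiction, starting from the following observation.

\begin{lemma}\label{nocycle}
Suppose that Proposition \ref{mutual} fails. Fix $k\ge2$ and $r$, and let $B_i=z_i+Q_r$. Then
$$
\Prob(B_1\to B_2\to\dots\to B_k\to B_1)\to0\qquad\text{as }\ \min_{i\ne j}|z_i-z_j|\to\infty .
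$$
\end{lemma}

\begin{proof}
We use induction on $k$, for all $r$ simultaneously. The case $k=2$ is the hypothesis. Let $k\ge3$ and $\varepsilon>0$. Choose $r'\ge r$ so that $B_2$ is $r'$-connected with probability at least $1-\varepsilon$, and put $B_i'=z_i+Q_{r'}$. By induction, with probability $1-o(1)$, the boxes $B_i'$ form no directed cycle of length $2,\dots,k-1$.

Suppose that both these events occur and that $B_1\to\dots\to B_k\to B_1$. Then $B_1\not\to B_3$, and $B_i\not\to B_2'$ for $i\ge3$. Lemma \ref{shortcut} gives an admissible $T\subset B_2'$ such that $B_1\to B_3$ for $\tau_TX$. The particles in $B_3,\dots,B_k$ have no neighbours in $T$, so by \eqref{pivot} they keep all their neighbours. Thus
$$
B_1\to B_3\to\dots\to B_k\to B_1\qquad\text{for }\tau_TX .
$$
By induction and Lemma \ref{stab}(1), such a set $T$ exists with probability $o(1)$. The probability in the lemma is therefore at most $\varepsilon+o(1)$.
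\end{proof}

\subsection{Two lemmas on paths}
The first lemma confines a walk whose steps point inwards. It is a variant of the perceptron cycling theorem \cite{BL}. Let $P_H$ be the orthogonal projection of $\R^d$ onto $H$.

\begin{lemma}\label{confine}
For every $\eta>0$ there is a bounded set $\Omega\supset[-1,1]^d$ with the following property. If $x\in\Omega$, $H\in\HH$, $z\in H$, $|z|\le1$ and $x\cdot z\le-\eta\|P_Hx\|$, then $x+z\in\Omega$.
\end{lemma}

\begin{proof}
Let $V$ range over all sums of members of $\HH$, including $V=0$. For a rapidly increasing sequence $0=b_0<b_1<\dots<b_d$, put
$$
\Phi_V(x)=\|x\|^2-\|P_Vx\|^2+b_{\dim V},\qquad\Phi=\max_V\Phi_V .
$$
Since $\Phi(x)\ge\|x\|^2$, it suffices to show that $\Phi(x+z)\le\Phi(x)$; we then take for $\Omega$ a sublevel set of $\Phi$.

Let $V$ attain the maximum at $x+z$, and put $b=b_{\dim V}$. If $H\subset V$, then $\Phi_V(x+z)=\Phi_V(x)$, and we are done. So let $H\not\subset V$. Comparison with $\Phi_0$ gives $\|P_V(x+z)\|^2\le b$. Also,
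$$
\Phi_V(x+z)\le\|x\|^2-2\eta\|P_Hx\|+d+b .
$$
If $2\eta\|P_Hx\|\ge d+b$, then the right-hand side is at most $\Phi_0(x)$. Otherwise $\|P_Hx\|$ and $\|P_Vx\|$, and hence also $\|P_{V+H}x\|$, are bounded in terms of $b$, $\eta$ and $\HH$. The right-hand side is then at most $\Phi_{V+H}(x)$, provided that $b_{\dim V+1}$ is large enough in terms of $b$.
\end{proof}

The second lemma will show that long directed paths are rare when there are no cycles. Let $\F$ be a field. A \emph{word} of length $n$ is a sequence $\mathbf w=(V_1,\dots,V_n)$ of nonzero subspaces of $\F^d$. A \emph{$\mathbf w$-path} is a sequence $0=x_0,x_1,\dots,x_n$ with $x_i-x_{i-1}\in V_i$. These paths form a vector space.

A \emph{system of size $m$} for $\mathbf w$ consists of a finite-dimensional vector space $\mathcal L$ and $m$ surjective linear maps from $\mathcal L$ onto the space of $\mathbf w$-paths. We regard these maps as $m$ paths whose vertices are linear maps $\mathcal L\to\F^d$, and we require that
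\begin{enumerate}
\item all $m$ paths have the same last vertex;
\item for any two of the paths, there are two distinct vertices that they visit in opposite orders.
\end{enumerate}
Let $\nu(\mathbf w)\ge1$ be the supremum of the sizes of such systems.

\begin{lemma}\label{systems}
For every $M\ge1$ there is $c=c(M,d)>0$, independent of the field, such that $\nu(\mathbf w)\ge cM^n$ for all words of length $n$.
\end{lemma}

\begin{proof}
We use two constructions. First, given systems for $\mathbf w$ and $\mathbf w'$, take the direct sum of their spaces and concatenate their paths in all possible ways. This gives
$$
\nu(\mathbf w\mathbf w')\ge\nu(\mathbf w)\nu(\mathbf w').
$$

Second, suppose that $\mathbf w=\mathbf w_1\cdots\mathbf w_m$, where the letters of each $\mathbf w_i$ span the same nonzero space $V$. Then $\nu(\mathbf w)\ge(m-1)!$. Indeed, let an element of $\mathcal L$ consist of points $y_1,\dots,y_m\in V$ together with, for each permutation $\pi$ of $\{1,\dots,m-1\}$, a $\mathbf w$-path whose successive pieces end at $y_{\pi(1)},\dots,y_{\pi(m-1)},y_m$. The maps to $\mathbf w$-paths are surjective, because any two points of $V$ can be joined by a translate of a $\mathbf w_i$-path. Both requirements clearly hold.

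We now use induction on the dimension of the span $V$ of $\mathbf w$. In dimension $0$ there is only the empty word. In general, cut $\mathbf w$, from the left, into $m\ge1$ shortest pieces spanning $V$ and a remainder that does not span $V$. The remainder, and each piece without its last letter, span spaces of smaller dimension. Let $c_1\le1$ be the constant for such words and for $2M$. The two constructions give
$$
\nu(\mathbf w)\ge c_1^{m+1}(2M)^{n-m},\qquad\nu(\mathbf w)\ge(m-1)! .
$$
Define $\theta>0$ by $(c_1/(2M))^\theta=1/2$. If $m\le\theta n$, the first bound is at least $c_1M^n$. If $m>\theta n$, the second is at least $cM^{m/\theta}\ge cM^n$.
\end{proof}

\subsection{Proof of Proposition \ref{mutual}}
Suppose that the proposition fails.

{\it Choice of parameters.} Choose $\eta>0$ so that, for large $R$, for every $H\in\HH$ and every $a\in\R^d$, at most $\frac\delta2R^{\dim H}$ points $z\in H\cap Q_R$ satisfy $|a\cdot z|<\eta R\|P_Ha\|$. Let $\Omega$ be given by Lemma \ref{confine}, and let $\rho$ be an integer with $\Omega\subset[-\rho,\rho]^d$. Put
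$$
K=2(4\rho)^d/\delta,\qquad h=\#\HH,\qquad M=2Kh .
$$
With $c=c(M,d)$ from Lemma \ref{systems}, choose first $n$ and then $r$ so that
\begin{equation}\label{choice}
\frac{K}{c\,2^{n}}<\frac14,\qquad n(Kh)^n\,\Prob(X\cap Q_r=\varnothing)<\frac14 .
\end{equation}
All these parameters stay fixed, while $R\to\infty$. Write $w\Rightarrow w'$ if $w+Q_r\to w'+Q_r$, and call a path \emph{directed} if each of its steps satisfies this relation.

{\it A directed walk.} Call a site $w$ \emph{good} if $w+Q_r$ contains a particle satisfying $(*_R)$. The probability that $w$ is not good does not depend on $w$ and tends to $\Prob(X\cap Q_r=\varnothing)$.

Given $X$, define a random walk. Let $w_0$ be uniform in $Q_R\subset R\Omega$. If $w_i$ is not good, the walk stops. If $w_i\in R\Omega$ is good, apply $(*_R)$ with $a=w_i/R$. By the choice of $\eta$ and Lemma \ref{confine}, there is $H\in\HH$ containing at least $\frac\delta2R^{\dim H}$ lattice vectors $z$ such that
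$$
w_i\Rightarrow w_i+z,\qquad w_i+z\in R\Omega .
$$
Let $H_{i+1}$ be the first such subspace in a fixed ordering of $\HH$. Choose one of its vectors $z$ with these two properties uniformly, and put $w_{i+1}=w_i+z$.

Take a prime $p$ with $2\rho R<p<4\rho R$, and identify $\F_p^d$ with $Q_{(p-1)/2}$. This cube contains the whole walk. The reduction $\overline H$ of $H\cap\Z^d$ modulo $p$ is a subspace with $p^{\dim H}$ elements. For $\mathbf H=(H_1,\dots,H_j)$, the \emph{uniform walk of type $\mathbf H$} starts at a uniform point of $\F_p^d$ and has independent steps, uniform in $\overline H_1,\dots,\overline H_j$; it is independent of $X$. Given $X$, the probability that our walk begins with a given trajectory of $j$ steps, using the subspaces $\mathbf H$, is at most $K^{j+1}$ times the probability of this trajectory for the uniform walk of type $\mathbf H$.

By \eqref{choice}, for large $R$, our walk therefore makes at least $n$ steps with probability greater than $1/2$. Let $q(\mathbf H)$ be the probability that the uniform walk of type $\mathbf H$ is directed. The same comparison gives
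\begin{equation}\label{many}
\frac12\le K^{n+1}\sum_{\mathbf H\in\HH^n}q(\mathbf H).
\end{equation}

{\it Directed paths are rare.} Fix $\mathbf H\in\HH^n$, and take a system of size $m=\lceil cM^n\rceil$ for the word $(\overline H_1,\dots,\overline H_n)$. Evaluate its paths at a uniform element of $\mathcal L$, and translate them all by one independent uniform point of $\F_p^d$, independently of $X$. We obtain $m$ coupled uniform walks of type $\mathbf H$.

The difference of two distinct vertices of the system is uniformly distributed on a nonzero subspace. The number of vertices is bounded independently of $R$. So the minimal distance between their values tends to infinity in probability.

If two of the $m$ walks are directed, then, since they visit two distinct vertices in opposite orders, their union contains a directed cycle through at least two distinct vertices of the system. By Lemma \ref{nocycle}, this has probability $o(1)$. The expected number of directed walks is therefore at most $1+o(1)$, that is,
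$$
q(\mathbf H)\le\frac1{cM^n}+o(1).
$$
By \eqref{choice}, the right-hand side of \eqref{many} is at most $\frac14+o(1)$, a contradiction. \qed

\subsection{Proof of Proposition \ref{complete}}\label{sub-complete}

\begin{lemma}\label{absorb}
Let $Y$ be a random subset of $\Z^d$ with translation-invariant law, defined on an extension of our probability space. Almost surely, if $Y\ne\varnothing$ and $Y\subset N(u)$ for a site $u$, then $u$ is adjacent to all sites opposite to it.
\end{lemma}

\begin{proof}
Let $\ZZ$ be the event that $\varnothing\ne Y\subset N(u)$ and that a given site $w$ is opposite but not adjacent to $u$. By Corollary \ref{avoid} and stationarity of $Y$,
$$
\limsup_{z\to\infty}\Prob(\ZZ\cap\{z\in N(w)\})\le\Prob(Y\ne\varnothing,\ Y\cap Q_r=\varnothing).
$$
The right-hand side tends to zero as $r\to\infty$, and Corollary \ref{nonvanish} applies.
\end{proof}

By Proposition \ref{mutual}, there are $r$ and $z_k\to\infty$ such that the probabilities $\Prob(Q_r\to z_k+Q_r\to Q_r)$ are bounded away from zero. Let $\alpha_k(x,v)$ be the indicator of the event that $x$ is adjacent to $z_k+v$. The configuration $X$, its exchange graph and the array $\alpha_k$ together form a random element of a countable product of two-point spaces. Pass to a subsequence along which their joint law converges.

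The limit is the law of $X$ and its exchange graph together with an additional array $\alpha$. It is invariant under simultaneous translation of all the arguments. Hence the random set
$$
\mathcal C=\{x:\alpha(x,v)=1\text{ for some }v\}
$$
is jointly stationary with $X$. By the choice of $z_k$, with positive probability $\mathcal C$ contains both a particle and a hole. By Corollary \ref{avoid}, almost surely every particle in $\mathcal C$ is adjacent to every hole in $\mathcal C$.

Consider the event that $\mathcal C$ contains both a particle and a hole. Lemma \ref{absorb} with $Y=\mathcal C\cap X$ shows that, on this event, every hole in $\mathcal C$ is adjacent to all particles. Lemma \ref{absorb} with $Y=\mathcal C\setminus X$ then shows that every particle is adjacent to all holes. So the exchange graph is complete bipartite with positive probability, and, by ergodicity under translations, almost surely. \qed

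\subsection{Proof of Theorems \ref{main} and \ref{dichotomy}}
Suppose that $\det A_T>0$ almost surely on a $\tau_T$-invariant event. By Proposition \ref{limit}, $\Prob$ is absolutely continuous with respect to $\Prob\circ\tau_T$ on this event. Since $\tau_T$ is an involution, the two measures are equivalent there. We apply this remark in the two cases of Proposition \ref{free}.

If all sites are free, then every map $\tau_{\{u\}}$ preserves the class of $\Prob$. So do all the maps $\tau_T$, and hence all finite permutations. Together with \eqref{cond}, this gives the second alternative of Theorem \ref{dichotomy}.

If no site is free, then Proposition \ref{complete} gives
$$
\det A_{\{x,y\}}=|A(x,y)|^2>0
$$
almost surely on the event that $x$ and $y$ are opposite. The transposition of $x$ and $y$ acts as $\tau_{\{x,y\}}$ on this event and as the identity elsewhere. Thus all transpositions, and hence all finite permutations, preserve the class of $\Prob$. In particular, almost surely every finite set containing equally many particles and holes is admissible. No other set is admissible, since $A(u,v)=0$ unless $u$ and $v$ are opposite. Together with \eqref{cond}, this gives the first alternative of Theorem \ref{dichotomy}.

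In both cases, a finite permutation $\sigma$ acts on each cylinder over its support as $\tau_T$ with the fixed set $T=X\triangle\sigma X$. So \eqref{RN} follows from Proposition \ref{limit}.

It remains to prove ergodicity. Let $\ZZ$ be invariant under finite permutations. If no site is free, then every admissible modification is effected by a permutation, and Lemma \ref{zero-one} applies. Suppose that all sites are free. If $u$ and $v$ are not opposite, then $\tau_{\{u\}}X$ and $\tau_{\{v\}}X$ differ by a transposition. Hence, for any $z$ and $r$,
\begin{multline*}
\Prob\bigl(\chi_\ZZ(\tau_{\{u\}}X)\ne\chi_\ZZ(X)\bigr)\le\Prob(X\cap Q_r=\varnothing)+\Prob(Q_r\subset X)\\
+\sum_{v\in z+Q_r}\Prob\bigl(\chi_\ZZ(\tau_{\{v\}}X)\ne\chi_\ZZ(X)\bigr).
\end{multline*}
Let first $z\to\infty$, using Lemma \ref{stab}(2), and then $r\to\infty$. We find that $\ZZ$ is almost surely invariant under every $\tau_{\{u\}}$, and Lemma \ref{zero-one} applies again. \qed

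\end{document}
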